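# Interacting particles in the Aubry-André chain: the metal-insulator transition does not move

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the metal-insulator transition for two or more interacting particles in the Aubry-André chain with potential strength $\mu$. Finite-size scaling had placed it at $\mu=1$ for a Hubbard interaction and had suggested a smaller value for the long-range interaction $U/(|n-m|+1)$. We prove that, for both interactions, for every $U$, every phase and every Diophantine frequency, the particles can fly apart ballistically if and only if $\mu<1$. For $\mu<1$ we construct wave operators, with a logarithmic phase in the long-range case. The whole non-interacting spectrum then survives as absolutely continuous spectrum, and for two particles the localized states form a vanishing fraction. For $\mu\ge1$ no state dissociates, for any irrational frequency and any decaying interaction.

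## I. Introduction

Whether interactions can move a metal-insulator transition (MIT) is a basic question of localization theory. The Aubry-André (AA) chain [1] is a natural place to ask it, because its single-particle (SP) problem is solved. The SP spectrum is absolutely continuous (AC) for $\mu<1$ [2,3]. For $\mu>1$ and typical parameters it is pure point [2].

For two interacting particles (TIP), Barelli *et al.* [4] argued that a Hubbard interaction creates localized pairs inside the metal. Eilmes, Grimm, Römer and Schreiber [5] then located the transition by the transfer-matrix method. They found $\mu_c\approx1$ for the Hubbard interaction, as did a later decimation study [6]. For the long-range interaction at $U=1$ they found $\mu_c=0.92\pm0.04$ and many more localized states. They left open whether this shift is real. Subsequent work addressed the localization of bound pairs [7], and found numerically that some pairs are mobile even for $\mu>1$ [8,9].

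Rigorous work has concentrated on strong potentials. Bourgain and Kachkovskiy [10] proved TIP localization at large $\mu$, away from finitely many energies. They also announced AC pair states outside the non-interacting spectrum, for large $U$ and different phases for the two particles. On the metallic side, ballistic transport is known for a single particle [11,12]. We know of no proof that this metal survives an interaction. The interaction extends along the whole diagonal $n=m$, so it is not a compact perturbation. Moreover, the SP spectrum is a Cantor set, so the usual stationary-phase estimates are not available.

Here we settle the question for the infinite chain. Since bound pairs may be localized in the metal and mobile in the insulator, we characterize the MIT by whether the particles can separate. Our results hold for interactions of any strength and sign.

1. For $\mu<1$, the non-interacting Hamiltonian of any number of particles is unitarily equivalent to a part of the interacting one. The states of this part separate ballistically (Theorem 1).
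2. For $\mu<1$, all but $o(M^2)$ of the $M^2$ TIP states on $M$ sites belong to the AC spectrum, also for the long-range interaction (Theorem 2).
3. For $\mu\ge1$, no state separates ballistically (Theorem 3). For $\mu>1$ and the Hubbard interaction, the TIP distance is at most of order $\ln t/\ln\mu$ (Theorem 4).

Thus $\mu_c=1$ exactly, and the long-range interaction produces no shift.

Section II defines the model and lists the results we quote. Section III introduces the time-averaged velocity, and Section IV estimates it uniformly in the phase. Sections V and VI treat $\mu<1$ and $\mu\ge1$, and Section VII concludes.

## II. The interacting Aubry-André model

The SP Hamiltonian on $\ell^2(\mathbb Z)$ is

$$(h\varphi)(n)=\varphi(n+1)+\varphi(n-1)+2\mu\cos(\alpha n+\beta)\varphi(n),$$

with $\mu>0$ and $\alpha/2\pi$ irrational. Its spectrum $\Sigma$ does not depend on $\beta$. We write $\mathcal N$ for the integrated density of states and $\mathbb E$ for the average over the phase. We call $\alpha$ Diophantine if $\operatorname{dist}(k\alpha/2\pi,\mathbb Z)\ge\kappa|k|^{-\tau}$ for all $k\neq0$ and some $\kappa,\tau>0$. This covers almost every $\alpha$, including the golden mean used in [5].

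For $N\ge2$ particles we consider, on $\ell^2(\mathbb Z^N)$,

$$H=H_0+V,\qquad H_0=\sum_{j=1}^Nh_j,\qquad V(x)=\sum_{i<j}W(x_{ij}),\qquad x_{ij}=x_i-x_j .$$

The interaction $W$ is real and even, and tends to zero at infinity. On the metallic side we also assume that, for some real $U_\infty$,

$$\int_1^\infty\eta(s)\,ds<\infty,\qquad \eta(s)=\sup_{|r|\ge s}\Big|W(r)-\frac{U_\infty}{|r|}\Big| . \tag{1}$$

Since $\eta$ is monotone, this implies $W(r)=O(1/|r|)$. The Hubbard interaction $U\delta_{r0}$ satisfies (1) with $U_\infty=0$. The long-range interaction $U/(|r|+1)$ satisfies it with $U_\infty=U$.

Let $X$ be the position operator and $d(x)=\min_{i<j}|x_{ij}|$. Our order parameter is the dissociation probability of a normalized state,

$$D(\psi)=\lim_{\varepsilon\downarrow0}\ \liminf_{t\to\infty}\big\|\mathbf 1(d(X)>\varepsilon t)\,e^{-itH}\psi\big\|^2 .$$

We quote three SP results.

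**(R1)** For $\mu<1$, the operator $h$ is purely AC for every $\beta$ [3], and the Lyapunov exponent vanishes on $\Sigma$ [13].

**(R2)** For $\mu>1$, Diophantine $\alpha$ and almost every phase, $h$ has an orthonormal basis of real eigenvectors $\varphi_s$ with simple eigenvalues [2]. The correlator $\Gamma(m,l)=\sum_s|\varphi_s(m)\varphi_s(l)|\le1$ satisfies

$$\mathbb E\,\Gamma(m,l)\le C_\gamma e^{-\gamma|m-l|}$$

for every $\gamma<\ln\mu$ [14].

**(R3)** For Lebesgue-almost every $E$ with zero Lyapunov exponent, Kotani theory [15] provides a measurable function $\mathfrak m(\beta)$ with $\operatorname{Im}\mathfrak m>0$ such that

$$\mathfrak m(\beta+\alpha)=E-2\mu\cos(\beta+\alpha)-\frac1{\mathfrak m(\beta)},\qquad \mathcal N'(E)=\frac1{2\pi}\,\mathbb E\,\frac1{\operatorname{Im}\mathfrak m}.$$

## III. The time-averaged velocity

Let $(u\varphi)(n)=\varphi(n+1)$. The SP velocity is $A=i[h,X]=i(u-u^*)$. With $A(s)=e^{ish}Ae^{-ish}$, put

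$$\bar A_T=\frac1T\int_0^TA(s)\,ds,\qquad K_T=\int_0^T\Big(1-\frac sT\Big)A(s)\,ds .$$

Then $\|\bar A_T\|\le2$, $\|K_T\|\le T$ and $\|\partial_TK_T\|\le1$. Integration by parts gives $i[h,K_T]=\bar A_T-A$.

As in homogenization theory, $K_T$ serves as a corrector that replaces the instantaneous velocity by its average. An index $j$ means that an operator acts on particle $j$. Remainders $O(\cdot)$ refer to the operator norm.

**Lemma 1.** *Let $g\in C^2(\mathbb R^N)$ have bounded first and second derivatives, and let $T\ge1$. Then $G=g(X)+\sum_j\partial_jg(X)K_{T,j}$ satisfies*

$$i[H_0,G]=\sum_j\partial_jg(X)\,\bar A_{T,j}+O\big(T\|\nabla^2g\|_\infty\big),$$

*with a constant depending only on $N$.*

*Proof.* We have $[u_j^{\pm1},g(X)]=(g(X\pm e_j)-g(X))u_j^{\pm1}$. Taylor's formula gives

$$i[H_0,g(X)]=\sum_j\partial_jg(X)A_j+O(\|\nabla^2g\|_\infty),\qquad [H_0,\partial_jg(X)]=O(\|\nabla^2g\|_\infty).$$

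Now use $i[H_0,K_{T,j}]=\bar A_{T,j}-A_j$ and $\|K_T\|\le T$. ∎

## IV. From averages over $\beta$ to every $\beta$

In this section $\mu<1$ and $\alpha$ is Diophantine. The existence of $\lim_T\bar A_T$ and its relation to $\mathcal N'$ were studied by duality in [11,12]. We need two further properties: a rate of convergence, and the absence of eigenvalues of the limit.

The duality transformation

$$(\mathcal U\Psi)(\theta,m)=\sum_ne^{-in(\theta+m\alpha)}\int_0^{2\pi}e^{-im\beta}\,\Psi(\beta,n)\,\frac{d\beta}{2\pi}$$

is unitary on $L^2(\mathbb T;\ell^2(\mathbb Z))$ and fixes the constant function $\delta_0$. It turns $A$ into multiplication by $a(m)=-2\sin(\theta+m\alpha)$, and $h$ into

$$(\hat h\varphi)(m)=\mu[\varphi(m+1)+\varphi(m-1)]+2\cos(\theta+m\alpha)\varphi(m).$$

The operator $\hat h/\mu$ has potential strength $1/\mu>1$, so (R2) applies to it with some $\gamma>0$. Below, $\varphi_s$, $E_s$ and $\Gamma$ refer to $\hat h$. The time averages $\bar a_T$ of $a$ converge strongly to the operator $\hat q$ defined by $\hat q\varphi_s=q_s\varphi_s$, where $q_s=\langle\varphi_s,a\varphi_s\rangle$.

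By Parseval's identity, the $m$-th Fourier coefficient of $\beta\mapsto\Psi(\beta)\in\ell^2$ has norm $(\mathbb E|\mathcal U\Psi(\cdot,m)|^2)^{1/2}$. Hence, for continuous $\Psi$,

$$\sup_\beta\|\Psi(\beta)\|\le\sum_m\big(\mathbb E\,|\mathcal U\Psi(\cdot,m)|^2\big)^{1/2}. \tag{2}$$

This way of obtaining estimates for every phase is taken from [12].

### A. Rate of convergence

**Lemma 2.** *There are $c,C>0$ and a self-adjoint operator $Q=Q_\beta$, with $\|Q\|\le2$, commuting with $h$ and strongly continuous in $\beta$, such that*

$$\|(\bar A_T-Q)e^{-ith}\delta_n\|\le CT^{-c} \tag{3}$$

*for all $T\ge1$ and all $t$, $n$, $\beta$.*

*Proof.* Let $B_m=|\langle\delta_m,(\bar a_T-\hat q)e^{-it\hat h}\delta_0\rangle|$, so that $B_m\le4$. Expanding in eigenvectors,

$$B_m\le2\sum_l\sum_{s\ne s'}|\varphi_s(m)\varphi_s(l)\varphi_{s'}(l)\varphi_{s'}(0)|\,\min\Big(1,\frac2{T|E_s-E_{s'}|}\Big). \tag{4}$$

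Dropping the last factor and using $\Gamma\le1$ gives

$$\mathbb EB_m\le C\sum_le^{-\gamma\max(|m-l|,|l|)}\le Ce^{-\gamma|m|/4}. \tag{5}$$

To gain a power of $T$, fix an integer $L\ge1$. Call $s$ *inner* if $\sum_{|j|>2L}\varphi_s(j)^2\le1/4$, and *outer* otherwise. We claim that there is $b=b(\mu)>0$ such that

$$\Delta=|E_s-E_{s'}|\ge e^{-bL}\quad\text{for distinct inner } s,s'. \tag{6}$$

This is a level-splitting bound in the spirit of [16]. Summing the Wronskian identity over $j\le0$ gives

$$\mu|\varphi_s(1)\varphi_{s'}(0)-\varphi_s(0)\varphi_{s'}(1)|=\Delta\Big|\sum_{j\le0}\varphi_s(j)\varphi_{s'}(j)\Big|\le\Delta .$$

The smaller singular value of a $2\times2$ matrix is at most $|\det|^{1/2}$. So some normalized combination $f$ of $\varphi_s$ and $\varphi_{s'}$ has $|f(0)|,|f(1)|\le(\Delta/\mu)^{1/2}$. Since $\|(\hat h-E_s)f\|\le\Delta\le8$, the three-term recursion gives $|f(j)|\le C^{|j|+1}\Delta^{1/2}$. But $f$ has weight at least $1/2$ on $|j|\le2L$. This proves (6).

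If $s$ is outer, then $\sum_{|j|>2L}|\varphi_s(j)|>1/2$. Therefore

$$\sum_{s\ \mathrm{outer}}|\varphi_s(l)|\le2\sum_{|j|>2L}\Gamma(l,j).$$

We now split the sum (4) into three parts.

- The terms with $|l|>L$ contribute at most $2\sum_{|l|>L}\Gamma(l,0)$, whose mean is at most $Ce^{-\gamma L}$.
- The terms with $|l|\le L$ and $s$ or $s'$ outer contribute at most $8\sum_{|l|\le L}\sum_{|j|>2L}\Gamma(l,j)$, whose mean is at most $CLe^{-\gamma L}$.
- By (6), the remaining terms contribute at most $CLe^{bL}/T$.

Taking $L=1+\lfloor\ln T/(b+\gamma)\rfloor$ gives $\mathbb EB_m\le CT^{-4c}$ for some $c>0$, uniformly in $m$ and $t$. Combining this with (5) and $B_m\le4$, we get

$$(\mathbb EB_m^2)^{1/2}\le Ce^{-\gamma|m|/16}\,T^{-c}.$$

Apply (2) to $\Psi=(\bar A_T-\bar A_{T'})e^{-ith}\delta_0$ with $T'\ge T$. Its norm is at most $CT^{-c}$ for every $\beta$. The same holds with $\delta_n$ in place of $\delta_0$, since a translation only changes $\beta$. Thus $\bar A_T$ has a strong limit $Q$ satisfying (3). The convergence is uniform in $\beta$, which gives continuity. Finally, $\|[h,\bar A_T]\|\le4/T$ gives $[h,Q]=0$. ∎

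Since $e^{ith}Xe^{-ith}=X+t\bar A_t$, Lemma 2 implies, for $t\ge1$,

$$\Big\|\Big(\frac{X-k}t-Q\Big)e^{-ith}\delta_n\Big\|\le Ct^{-c}+\frac{|n-k|}t . \tag{7}$$

Put $Y_{t,\beta}=X/t+\bar A_t$. If $t_k\to\infty$ and $\beta_k\to\beta$, then $Y_{t_k,\beta_k}\to Q_\beta$ on the finitely supported vectors, which form a common core. Hence $e^{ipY_{t_k,\beta_k}}\to e^{ipQ_\beta}$ strongly for every real $p$. By compactness, $\|(e^{ipY_{t,\beta}}-e^{ipQ_\beta})\delta_0\|\to0$ uniformly in $\beta$.

Now take tensor products and Fourier integrals. For $\chi\in C_c^\infty(\mathbb R^N)$, $y\in\mathbb Z^N$ and $\mathbf Q=(Q_1,\dots,Q_N)$, we obtain

$$e^{itH_0}\chi\Big(\frac{X-y}t\Big)e^{-itH_0}\to\chi(\mathbf Q)\quad\text{strongly as } t\to\infty. \tag{8}$$

On the vector $\delta_y$ the convergence is uniform in $y$ and $\beta$.

Let $\mathcal C$ denote complex conjugation. Then $\mathcal C\bar A_T\mathcal C=-e^{-iTh}\bar A_Te^{iTh}$, so (3) also gives $\mathcal CQ\mathcal C=-Q$.

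### B. Distribution of velocities

**Lemma 3.** *As $\varepsilon\to0$, $\|\mathbf 1(|Q-w|\le\varepsilon)\delta_n\|\to0$ uniformly in $w\in\mathbb R$, $n$ and $\beta$. In particular, $Q$ has no eigenvalues.*

*Proof.* Let $\nu$ be the phase average of the spectral measure of $\hat q$ at $\delta_0$. For continuous $f$ with $0\le f\le1$, the quantity $\mathbb E|\langle\delta_m,f(\hat q)\delta_0\rangle|^2$ is bounded both by $\mathbb E\Gamma(m,0)$ and by $\int f^2d\nu$. So (2) gives

$$\sup_\beta\|f(Q)\delta_0\|\le C\Big(\int f^2d\nu\Big)^{1/4}.$$

It therefore suffices to show that $\nu$ has no atoms.

We first recover the relation $|q_s|=1/(\pi\mathcal N'(E_s))$ of [11]. The averaged spectral measures of $\hat h$ equal $d\mathcal N$, which is AC. Hence, for almost every $\theta$, (R3) holds at every $E_s$. We may also assume that $2\theta\notin\alpha\mathbb Z+2\pi\mathbb Z$ and, by (R2), that every $\varphi_s$ is summable.

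Set $f_s(\beta)=\sum_m\varphi_s(m)e^{im\beta}$. Then $\psi_\beta(n)=e^{in\theta}f_s(\beta+n\alpha)$ solves $h\psi=E_s\psi$. The Wronskian $\operatorname{Im}[\psi_\beta(1)\overline{\psi_\beta(0)}]$ is invariant under $\beta\to\beta+\alpha$, so it equals its mean $-q_s/2$.

By our choice of $\theta$, the equation $\zeta(\beta+\alpha)=e^{\pm2i\theta}\zeta(\beta)$ has no finite nonzero measurable solution. If $q_s=0$, the ratio of $\overline{\psi_\beta}$ to $\psi_\beta$ would be one. So $q_s\ne0$, and $\psi_\beta,\overline{\psi_\beta}$ are independent.

The solution with $\psi(1)/\psi(0)=\mathfrak m(\beta)$ is proportional to $\psi_\beta+\zeta(\beta)\overline{\psi_\beta}$ for some $\zeta(\beta)\in\mathbb C\cup\{\infty\}$. The invariance of $\mathfrak m$ gives $\zeta(\beta+\alpha)=e^{-2i\theta}\zeta(\beta)$, so $\zeta\equiv0$ or $\zeta\equiv\infty$. Therefore $\operatorname{Im}\mathfrak m=|q_s|/(2|f_s|^2)$, and (R3) gives the relation.

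An atom of $\nu$ would thus make $\mathcal N'$ equal to a positive constant on a subset of $\Sigma$ of positive Lebesgue measure. Consider

$$F(z)=\int\frac{d\mathcal N(E')}{E'-z}.$$

At almost every $E\in\Sigma$ it has a finite nontangential limit $F(E)$, with imaginary part $\pi\mathcal N'(E)$. By the Thouless formula and (R1), the Lyapunov exponent at $E+re^{i\phi}$ equals

$$-r\operatorname{Re}[e^{i\phi}F(E)]+o(r).$$

This is nonnegative for every $0<\phi<\pi$, which forces $\operatorname{Re}F(E)=0$. So $F$ would have a nonzero constant boundary value on a set of positive measure. By Privalov's uniqueness theorem $F$ would equal that constant, contradicting $F(z)\to0$ at infinity. ∎

## V. The metallic side

In this section $\mu<1$, $\alpha$ is Diophantine, $\beta$ is arbitrary, and $W$ satisfies (1).

### A. Wave operators for Hubbard and long-range interaction

A Coulomb tail requires a logarithmic phase [17]. Following Yafaev [18], we take this phase to be a function of position. This avoids differentiating the SP dispersion. Define

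$$\Phi(t,x)=U_\infty\,t\ln|t|\sum_{i<j,\ x_i\ne x_j}\frac1{|x_{ij}|},$$

which vanishes for the Hubbard interaction.

**Theorem 1.** *For every $N\ge2$, the strong limits*

$$\Omega^\pm=\lim_{t\to\pm\infty}e^{itH}e^{-i\Phi(t,X)}e^{-itH_0}$$

*exist on all of $\ell^2(\mathbb Z^N)$. They are isometries and satisfy $H\Omega^\pm=\Omega^\pm H_0$. Moreover:*

*(a) The AC spectrum of $H$ contains the $N$-fold sum $\Sigma+\dots+\Sigma$. For $N=2$ it contains an interval around $E=0$.*

*(b) Every normalized $\psi$ has $D(\psi)\ge\|(\Omega^+)^*\psi\|^2$. In particular, $D=1$ on the range of $\Omega^+$.*

The operators $\Omega^\pm$ commute with permutations of the particles, so they also act within the bosonic and fermionic subspaces.

We first prove a version with a velocity cutoff and an arbitrary starting configuration $y\in\mathbb Z^N$. The outgoing velocities at $y$ form the open set

$$\mathcal O_y=\{w\in\mathbb R^N:\ w_{ij}\ne0\text{ and }y_{ij}w_{ij}\ge0\text{ for all }i<j\}.$$

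For $\chi\in C_c^\infty(\mathcal O_y)$ and $w=(x-y)/t$, put

$$g_t(x)=\chi(w)\exp\Big(-iU_\infty\sum_{i<j}\int_1^t\frac{ds}{|y_{ij}+sw_{ij}|}\Big). \tag{9}$$

**Lemma 4.** *The strong limit $\Omega_{y,\chi}=\lim_{t\to\infty}e^{itH}g_t(X)e^{-itH_0}$ exists, and $H\Omega_{y,\chi}=\Omega_{y,\chi}H_0$. For fixed $\chi$, the convergence on $\delta_y$ is uniform in $\beta$ and in all $y$ with $\operatorname{supp}\chi\subset\mathcal O_y$.*

*Proof.* Let $t\ge3$. No constant below depends on $y$ or $\beta$.

On the support of $\chi$ we have $|w_{ij}|\ge\varepsilon$ for some $\varepsilon>0$, and hence $|y_{ij}+sw_{ij}|\ge\varepsilon s$. So the first two $w$-derivatives of the phase in (9) are $O(\ln t)$. Differentiating (9) in $t$ at fixed $w$ gives

$$(\partial_t+w\cdot\nabla)g_t=-iV_\infty g_t,\qquad V_\infty(x)=U_\infty\sum_{i<j}|x_{ij}|^{-1}. \tag{10}$$

On the support of $g_t$, both $V$ and $V_\infty$ are $O(1/t)$, the gradient of $V_\infty$ is $O(1/t^2)$, and $|V-V_\infty|\le C\eta(\varepsilon t)$. It follows that

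$$|\nabla g_t|+|\partial_tg_t|\le C\,\frac{\ln t}t,\qquad |\nabla^2g_t|+|\partial_t\nabla g_t|\le C\,\frac{\ln^2t}{t^2}. \tag{11}$$

Let $G_t$ be the operator of Lemma 1 with $g=g_t$ and $T=t^{1/2}$. Then $\|G_t-g_t(X)\|\le Ct^{-1/2}\ln t$, so we may replace $g_t(X)$ by $G_t$ in the limit. We have

$$\frac d{dt}\,e^{itH}G_te^{-itH_0}=e^{itH}\big(\partial_tG_t+i[H_0,G_t]+iVG_t\big)e^{-itH_0}.$$

By (11), the terms $(\partial_t\partial_jg_t)K_{T,j}$, $\partial_jg_t\,\dot T\,\partial_TK_{T,j}$ and $V\partial_jg_t\,K_{T,j}$ are all $O(t^{-3/2}\ln^2t)$. So is the remainder in Lemma 1. Using (10), the bracket therefore equals

$$\sum_j\partial_jg_t(X)\Big(\bar A_{T,j}-\frac{X_j-y_j}t\Big)+O\big(t^{-3/2}\ln^2t+\eta(\varepsilon t)\big).$$

Apply this to the product state $e^{-itH_0}\delta_z$, and add and subtract $Q_j$. By (3) and (7), the norm of the result is at most

$$C\,\frac{\ln t}t\Big(t^{-c/2}+\frac{|z-y|}t\Big)+Ct^{-3/2}\ln^2t+C\eta(\varepsilon t).$$

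This is integrable in $t$. The limit thus exists on every $\delta_z$, with the stated uniformity when $z=y$. Since $g_t$ is uniformly bounded, it exists on every vector.

Finally, (11) gives $\|g_{t-s}-g_t\|_\infty\to0$ for fixed $s$. Hence $e^{isH}\Omega_{y,\chi}e^{-isH_0}=\Omega_{y,\chi}$. ∎

*Proof of Theorem 1.* For $y=0$, Eq. (9) reads $g_t(x)=\chi(x/t)e^{-i\Phi(t,x)}$. By (8) and Lemma 4,

$$e^{itH}e^{-i\Phi(t,X)}e^{-itH_0}\chi(\mathbf Q)\varphi\to\Omega_{0,\chi}\varphi$$

for every $\varphi$ and every $\chi\in C_c^\infty(\mathcal O_0)$. By Lemma 3, the spectral measure of $\mathbf Q$ gives no weight to the planes $w_i=w_j$. The vectors $\chi(\mathbf Q)\varphi$ are therefore dense.

So $\Omega^+$ exists, and it is an isometry because it is a strong limit of unitaries. We have $\Omega^+\chi(\mathbf Q)=\Omega_{0,\chi}$, and $\chi(\mathbf Q)$ commutes with $H_0$. This gives $H\Omega^+=\Omega^+H_0$. Complex conjugation yields $\Omega^-=\mathcal C\Omega^+\mathcal C$.

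(a) By (R1), $H_0$ is purely AC, with spectrum $\Sigma+\dots+\Sigma$. It is unitarily equivalent to the restriction of $H$ to the range of $\Omega^+$. Also, $\Sigma=-\Sigma$ has positive measure, so $\Sigma+\Sigma$ contains an interval around $0$ by Steinhaus's theorem.

(b) Take $0\le\chi\le1$ with support in $\{d(w)>\varepsilon\}$. The adjoints in Lemma 4 converge weakly, so

$$\|\chi(\mathbf Q)(\Omega^+)^*\psi\|\le\liminf_{t\to\infty}\|\mathbf 1(d(X)>\varepsilon t)e^{-itH}\psi\|.$$

Now let $\chi$ increase to $1$ on $\mathcal O_0$. ∎

### B. The fraction of localized states

Theorem 1 leaves room for localized pairs. We now show that they are rare, even when the interaction acts at all distances. Let $P_{\rm s}$ be the projection onto the singular subspace of $H$, which contains all eigenvectors.

**Theorem 2.** *For $N=2$, $\|P_{\rm s}\delta_{(n,m)}\|\to0$ as $|n-m|\to\infty$, uniformly in $\beta$ and in the position of the pair. Consequently,*

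$$\sum_{n,m=1}^M\|P_{\rm s}\delta_{(n,m)}\|^2=o(M^2).$$

*Proof.* The idea is that two distant particles avoid each other either in the future or in the past.

By symmetry take $y=(n,m)$ with $R=n-m>0$, so that $\mathcal O_y=\{w_1>w_2\}$. Fix $\varepsilon>0$. Choose $\chi\in C_c^\infty(\mathcal O_y)$ with $0\le\chi\le1$ and $\chi=1$ on $\{w\in[-2,2]^2:w_1-w_2\ge\varepsilon\}$. Put

$$\psi_t=\chi\Big(\frac{X-y}t\Big)e^{-itH_0}\delta_y .$$

We compare the vectors

$$\Omega_{y,\chi}\delta_y,\qquad e^{itH}g_t(X)e^{-itH_0}\delta_y,\qquad e^{itH_0}\psi_t,\qquad\chi(\mathbf Q)\delta_y .$$

For large $t$, the first two are close by Lemma 4, and the last two are close by (8). Both statements are uniform in $y$ and $\beta$.

Now fix such a $t$. The phase in (9) is at most $|U_\infty|t/R$. For $0\le s\le t$ we have $\|(X_j-y_j)e^{isH_0}\psi_t\|\le Ct$, and therefore

$$\|Ve^{isH_0}\psi_t\|\le\sup_{|r|\ge R/2}|W(r)|+Ct/R .$$

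By Duhamel's formula, the difference of the two middle vectors tends to zero as $R\to\infty$.

The first vector lies in the AC subspace of $H$, because $\Omega_{y,\chi}$ intertwines $H_0$ and $H$. Hence $\|P_{\rm s}\chi(\mathbf Q)\delta_y\|\to0$ uniformly as $R\to\infty$. Conjugation commutes with $P_{\rm s}$ and reverses $\mathbf Q$, so the same holds for $\chi(-\mathbf Q)\delta_y$.

The remainder $[1-\chi(\mathbf Q)-\chi(-\mathbf Q)]\delta_y$ has norm at most $\|\mathbf 1(|Q_1-Q_2|<\varepsilon)\delta_y\|$. In the product state $\delta_y$ the two velocities are independent. By Lemma 3 this norm tends to zero with $\varepsilon$, uniformly in $y$ and $\beta$. ∎

## VI. The critical point and the insulating side

### A. Arbitrary decaying interaction

Here $\mu\ge1$, and we assume only that $\alpha/2\pi$ is irrational and that $W(r)\to0$. We first show that no stationary SP state carries a current. The argument uses states on the rotation algebra, as in [19], and the leading coefficient of the transfer matrix, as in Herman's bound [20]. At $\mu=1$ it adapts Jitomirskaya's chiral-gauge proof of the absence of eigenvalues [21].

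**Lemma 5.** *If $\mu\ge1$, then $\|\bar A_T\|\to0$ as $T\to\infty$.*

*Proof.* Let $v$ be multiplication by $e^{i(\alpha n+\beta)}$. Then $uv=e^{i\alpha}vu$ and $h=u+u^*+\mu(v+v^*)$.

Suppose the claim fails. A weak-$*$ limit of time-averaged vector states then gives a state $\omega$ on the $C^*$-algebra generated by $u$ and $v$, with

$$\omega([h,B])=0\ \text{ for all }B,\qquad\omega(A)\ne0 .$$

By the Krein-Milman theorem we may take $\omega$ extremal among the invariant states. For continuous $0\le f\le1$, the functional $B\mapsto\omega(f(h)B)$ is positive, invariant and dominated by $\omega$. It is therefore a multiple of $\omega$. Hence $\omega(h^2)=\omega(h)^2$. In the GNS representation, $\omega$ is thus given by a unit vector $\xi$ with $h\xi=E\xi$.

For a Laurent polynomial $f$ in $v$, put $J(f)=\omega(fu-u^*f)$. The identity $\omega([h,v^k])=0$ reads $(e^{ik\alpha}-1)J(v^k)=0$. So $J(f)$ equals $J(1)$ times the constant coefficient of $f$. Note that $J(1)=-i\omega(A)\neq0$.

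The eigenvalue equation gives

$$u^{m+1}\xi=\big[E-\mu(e^{im\alpha}v+e^{-im\alpha}v^*)\big]u^m\xi-u^{m-1}\xi .$$

Hence $u^m\xi=p_mu\xi+r_m\xi$ for $m\ge1$, with self-adjoint Laurent polynomials $p_m,r_m$ in $v$. The top term of $p_m$ is $(-\mu)^{m-1}e^{i\alpha m(m-1)/2}v^{m-1}$. The contributions of $r_m$ cancel in

$$\omega(fu^m-u^{-m}f)=J(fp_m).$$

Taking $f=v^{1-m}$ and reordering the factors, we obtain

$$\omega\big(v(v^*u)^m\big)-\omega\big((u^*v^*)^mv\big)=(-\mu)^{m-1}J(1). \tag{12}$$

The left side has modulus at most $2$. This is a contradiction if $\mu>1$.

Let $\mu=1$. Multiply (12) by $(-1)^m$ and average over $m$. By the mean ergodic theorem, $\xi$ has a nonzero projection onto $\ker(1+v^*u)$ or onto $\ker(1+vu)$. The substitution $(v,\alpha)\to(v^*,-\alpha)$ exchanges the two cases and preserves $h$. So we may assume that there is a unit vector $e_0$ with $vue_0=-e_0$ and $\langle e_0,\xi\rangle\ne0$.

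The vectors $e_k=v^ke_0$ satisfy $vue_k=-e^{ik\alpha}e_k$, so they are orthonormal. Moreover,

$$he_k=(1-e^{ik\alpha})e_{k-1}+(1-e^{-i(k+1)\alpha})e_{k+1}.$$

Thus the closed span of $\{e_k:k\ge0\}$ reduces $h$, and the projection of $\xi$ onto it is a nonzero eigenvector. Identifying $e_k$ with $e^{ik\theta}$, we obtain a nonzero function $\psi$ in the Hardy space $H^2$ such that

$$-e^{-i\theta}\psi(\theta+\alpha)-e^{i(\theta-\alpha)}\psi(\theta-\alpha)=(E-2\cos\theta)\psi(\theta). \tag{13}$$

The function $\tilde\psi(\theta)=e^{-i\theta}\psi(-\theta)$ also solves (13). It has only negative Fourier modes, so it is orthogonal to $\psi$. By (13), the Wronskian

$$\mathcal W(\theta)=\psi(\theta+\alpha)\tilde\psi(\theta)-\psi(\theta)\tilde\psi(\theta+\alpha)$$

satisfies $\mathcal W(\theta)=e^{i(2\theta-\alpha)}\mathcal W(\theta-\alpha)$. Its Fourier coefficients of orders $k$ and $k-2$ therefore have equal modulus. Since $\mathcal W\in L^1$, they all vanish.

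A nonzero Hardy function is nonzero almost everywhere. So $\tilde\psi/\psi$ is invariant under the rotation by $\alpha$, and hence constant. This contradicts orthogonality. ∎

**Theorem 3.** *Let $\mu\ge1$, let $\alpha/2\pi$ be irrational, and let $W(r)\to0$. For every $\beta$ and $N\ge2$,*

$$\lim_{t\to\infty}\frac1t\,\big\|e^{itH}d(X)e^{-itH}-d(X)\big\|=0 .$$

*In particular, $D(\psi)=0$ for every state $\psi$.*

*Proof.* Fix $\varepsilon>0$, and use Lemma 5 to choose $T\ge1$ with $\|\bar A_T\|\le\varepsilon$. Let $g$ be the convolution of $\max(d-R,0)$ with a standard mollifier supported in $[-L,L]^N$. Then:

- $g-d$ is bounded;
- $|\partial_jg|\le1$ and $|\nabla^2g|\le C/L$;
- $\nabla g$ vanishes where $d<R-2L$.

For the operator $G$ of Lemma 1,

$$i[H,G]=\sum_j\partial_jg(X)\,\bar A_{T,j}+O(T/L)+i\sum_j\partial_jg(X)\,[V,K_{T,j}].$$

The first sum has norm at most $N\varepsilon$. Choose $L$ so that the second term has norm at most $\varepsilon$.

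The last sum tends to zero in norm as $R\to\infty$. Indeed, $K_T$ is a norm limit of finite-range operators, and $V(x)\to0$ as $d(x)\to\infty$. So for large $R$ we have $\|[H,G]\|\le(N+2)\varepsilon$. Since $G-d(X)$ is bounded,

$$\|e^{itH}d(X)e^{-itH}-d(X)\|\le C_\varepsilon+(N+2)\varepsilon|t| .$$

This proves the limit. Chebyshev's inequality then gives $\|\mathbf 1(d(X)>\varepsilon t)e^{-itH}\psi\|\to0$ for every $\varepsilon>0$ and every finitely supported $\psi$. By density the same holds for all $\psi$. ∎

### B. Hubbard interaction

For the on-site interaction, the separation is controlled by the SP localization length.

**Theorem 4.** *Let $\mu>1$, let $\alpha$ be Diophantine, and let $N=2$ and $W(r)=U\delta_{r0}$. For every $y$ and every $0<\gamma<\ln\mu$ there is $C$ such that, for all $R$ and $t$,*

$$\mathbb E\,\big\|\mathbf 1(|X_1-X_2|>R)\,e^{-itH}\delta_y\big\|\le C(1+|t|)^2e^{-\gamma R/2}.$$

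*Proof.* Let $\Pi=\mathbf 1(|X_1-X_2|>R)$. Starting from $(n,n)$, one particle must move more than $R/2$ to reach this region. So (R2) gives

$$\mathbb E\|\Pi e^{-isH_0}\delta_{(n,n)}\|\le Ce^{-\gamma R/2}$$

for all $s$ and $n$. The same holds for $\delta_y$, with a constant depending on $y$.

The Dyson expansion in the hopping, which has norm $4$, gives

$$|\langle\delta_x,e^{-isH}\delta_y\rangle|\le\min\big(1,e^{4e|s|-|x-y|_1}\big)$$

for every $\beta$. The sum of the right side over $x=(n,n)$ is at most $C(1+|s|)$. Insert both bounds into

$$e^{-itH}\delta_y=e^{-itH_0}\delta_y-iU\int_0^t\sum_n\langle\delta_{(n,n)},e^{-isH}\delta_y\rangle\,e^{-i(t-s)H_0}\delta_{(n,n)}\,ds . \qquad ∎$$

Thus, with phase-averaged probability tending to one, the two particles are within a distance $(4+o(1))\ln t/\ln\mu$ of each other. The length $1/\ln\mu$ in this upper bound is the one that fits the scaling data of [5].

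## VII. Conclusions

For Diophantine frequency, Theorems 1 and 3 show that states with $D(\psi)>0$ exist if and only if $\mu<1$. This holds for the Hubbard and the long-range interaction, for every $U$, every phase and every number of particles. The Hubbard value $\mu_c\approx1$ of [5] is therefore exact.

The shift suggested there for the long-range interaction does not occur in the infinite chain. For every $\mu<1$, including $0.92<\mu<1$, an interval around the band center belongs to the AC spectrum, and the localized TIP states have zero density. The value $0.92$ was obtained from chains of at most 89 sites. We have not analyzed that finite-size estimator itself.

Several questions remain. We have not shown that every dissociating state lies in the range of $\Omega^+$. On the metallic side, Liouville frequencies and interactions decaying more slowly than $1/r$ are not covered. Finally, our results for $\mu\ge1$ restrict only the relative motion. They do not assert pure point spectrum, and they are compatible with the mobile bound pairs of [8,9].
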